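# A short proof of the adaptive similarity join theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiani, Pagh and Sivertsen showed that a similarity self-join can be computed in near-linear space and, up to polylogarithmic factors, as fast as if every point knew its own optimal hash length. Their proof uses a randomized embedding, a branching process and an adaptive stopping rule. We prove the theorem using only Markov's inequality, a union bound and geometric series. The algorithm is plain locality-sensitive hashing with a doubling budget for each point. Its working space is linear in the worst case.

## 1. The theorem

A similarity measure is *LSHable* if there is a distribution on hash functions $h$ with
$$\Pr[h(x)=h(y)]=\operatorname{sim}(x,y)\qquad\text{for all }x,y.$$
Jaccard similarity with MinHash is the standard example.

Fix a constant $\lambda\in(0,1)$ and a set $S$ of $n\ge2$ points. A pair is *similar* if $\operatorname{sim}(x,y)\ge\lambda$; we treat pairs as unordered. An algorithm solves the *$(\lambda,\varphi)$-similarity join* on $S$ if it outputs only similar pairs of $S$, and outputs each of them with probability at least $\varphi$.

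For $x\in S$ and an integer $k\ge0$, put
$$
C_x(k)=\lambda^{-k}\sum_{y\in S}\operatorname{sim}(x,y)^k
=(1/\lambda)^k+\sum_{y\in S\setminus\{x\}}\bigl(\operatorname{sim}(x,y)/\lambda\bigr)^k ,
$$
with $0^0=1$. This is the expected cost for $x$ of scanning its buckets in $\lambda^{-k}$ hash tables, each keyed by $k$ hash functions. We call $k$ the *level*. Let
$$W_x=\min_{k\ge0}C_x(k),\qquad W=\sum_{x\in S}W_x .$$
Since $C_x(k)\ge\lambda^{-k}$, the minimum is attained and $W_x\ge1$.

Sivertsen's thesis [1] treats several independent problems. Our subject is the theorem it introduces as "our main theoretical contribution" (§6.4.3, announced in §1.2.5), which is joint work with Christiani and Pagh [2].

> **Theorem A** ([1, 2]). For every LSHable similarity measure and all constants $\lambda,\varphi\in(0,1)$, the $(\lambda,\varphi)$-similarity join can be solved on every set $S$ of $n$ points with working space $\tilde O(n)$ and expected running time $\tilde O(W)$.

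We prove the following sharper form.

> **Theorem B.** For every LSHable similarity measure, every constant $\lambda\in(0,1)$ and every $\delta\in(0,1)$, the algorithm of Section 3 solves the $(\lambda,1-\delta)$-similarity join on every set $S$ of $n$ points. It always uses $O(n)$ words of working space, and its expected running time is
> $$O\!\left(W\cdot\log n\cdot\log\frac{2\log n}{\delta}\right).$$

Taking $\delta=1-\varphi$ gives Theorem A, with time $O(W\log n\log\log n)$. Taking $\delta=n^{-3}$ gives the *entire* join with probability at least $1-1/n$, in expected time $O(W\log^2n)$.

**Conventions.** As is implicit in the bound of Theorem A, drawing a hash function, evaluating it on a point, and computing a similarity each count as one step. A hash value occupies one word, and our algorithm holds only one function from the family at a time.

As in [1, 2], working space excludes the input and the output list, and a pair may be output more than once. Sorting the list in place removes repetitions at the cost of a logarithmic factor. Implied constants depend only on $\lambda$, and $\log$ means $\log_2$.

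## 2. Previous work and what is new

**The known proof.** The only proof of Theorem A that I know of is the one in [1, 2], also reproduced in [3]. It analyses an algorithm called CPSJoin in six steps.

1. Embed the points as sets of equal size, preserving similarities approximately by a Chernoff bound.
2. Split the data recursively along the Chosen Path branching process [4]. A point leaves a node when its average similarity to the node exceeds $(1-\varepsilon)\lambda$, where $\varepsilon=\Theta(1/\log n)$.
3. Show that the recursion depth is $O(\varepsilon^{-1}\log n)$ with high probability.
4. Apply Agresti's extinction bound [5] to obtain recall $\Omega(1/\log^2n)$.
5. Compare the stopping depth with the optimal level along each path, using a convexity observation and three cases.
6. Repeat $O(\log^2n)$ times.

The resulting space bound is $O(n\log^2n)$ with high probability. Expected space $O(n)$ is conjectured there for CPSJoin.

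**Related results.** Ahle, Aumüller and Pagh [6] answer a single range query in time close to its optimal-level cost, given an index that stores all points at all levels. McCauley and Silvestri [7] give a parallel join in which each point drops out after its optimal level. To find those levels they hash every point to the maximum level, and they note this cost as a limitation.

Neither result gives Theorem A, because indexing all points can be polynomially too expensive. For example, take Jaccard similarity and $\lambda=1/2$. Let $m=n^{2/3}$ sets share two tokens and have three private tokens each, and let the remaining sets be disjoint from all others. The first kind have $C_x(k)=2^k+(m-1)2^{-k}$ and the second have $W_x\le2$, so $W=\Theta(n)$. But for every $k$, building a full index up to level $k$ and querying it costs at least
$$n2^k+m(m-1)2^{-k}=\Omega(n^{7/6}).$$

**What is new.** Our algorithm never determines or estimates a point's optimal level. It tries every affordable level under a hard budget, deletes the points that stay within budget, and doubles the budget. Deletion is safe because similarity is symmetric: the first endpoint of a pair to leave has already searched for the other. This replaces all six steps above and gives the sharper bounds of Theorem B.

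The individual devices are known. Concatenating and repeating hash functions is due to Indyk and Motwani [8]. Reading bucket sizes before scanning, and taking a union bound over levels, appear in [6]. Removing finished points appears in [2, 7]. Trying all strategies under a growing budget goes back to Levin [9], and Christiani, Pagh and Thorup [10] use doubling budgets for nearest neighbor queries on a prebuilt index. The contribution here is to combine them so that a point's budget pays for indexing it as well as for searching from it.

Theorem A asserts that an algorithm exists, and ours is a different algorithm from CPSJoin. I make no claim about CPSJoin itself or about practical speed.

## 3. The algorithm

Set
$$K=\lceil\log_{1/\lambda}n\rceil,\qquad N=K\lceil\log n\rceil,\qquad \ell=\lceil\ln(N/\delta)\rceil .$$

To *partition $A$ at level $k$*, draw fresh independent hash functions $h_1,\dots,h_k$ and group the points of $A$ into *buckets* by the value of $(h_1,\dots,h_k)$. Two points $x,y\in A$ share a bucket with probability $\operatorname{sim}(x,y)^k$. At level $0$ the only bucket is $A$.

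```
A ← S
for T = 1, 2, 4, ... while A is nonempty:             // phase T
    for k = 0, 1, 2, ... while λ^(−k) ≤ T:            // trial (T,k)
        set the balance of every x ∈ A to 2ℓT
        repeat ℓ⌈λ^(−k)⌉ times:
            partition A at level k
            for each bucket B and each x ∈ B:
                x pays |B| from its balance
                if its balance is still ≥ 0:
                    compare x with all y ∈ B; output the similar pairs
        delete from A every point whose balance is ≥ 0
```

A point with a negative balance stops scanning. It is still hashed, so other points can find it.

## 4. Proof of Theorem B

**Step 1: termination.** In trial $(T,0)$ each point pays $\ell|A|\le\ell n$ in total. So the first phase with $2T\ge n$ empties $A$, and every phase that is run has $T<n$. Hence there are at most $\lceil\log n\rceil$ phases, every level satisfies $k+1\le K$, and there are at most $N$ trials.

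**Step 2: recall.** Only similar pairs are output. Fix a similar pair $x,y$. Call a trial *bad* if both points are in $A$ at its start and none of its partitions puts them in the same bucket. Whatever happened earlier, a trial at level $k$ is bad with probability at most
$$(1-\lambda^k)^{\ell\lceil\lambda^{-k}\rceil}\le e^{-\ell}\le\delta/N .$$
By a union bound, with probability at least $1-\delta$ no trial is bad.

Suppose no trial is bad, and consider the first trial that deletes one of the two points, say $x$. Both points were in $A$ during this trial, so they shared a bucket. The balance of $x$ never became negative, so $x$ scanned all its buckets and the pair was output.

**Step 3: cost of a phase, and space.** To partition $A$, give all points the same label and apply the hash functions one at a time. For each function $h$, number the distinct pairs (label of $x$, $h(x)$) using a standard dictionary, and take these numbers as the new labels. This takes expected time $O(k+1)=O(K)$ per point. Only $A$, the balances and the current partition are stored, so the working space is $O(n)$. (Sorting can replace the dictionary at the cost of one more factor $\log n$ in time.)

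In phase $T$, a point makes at most $2\ell T$ comparisons in each of at most $K$ trials. It takes part in at most
$$\sum_{k\ge0:\ \lambda^{-k}\le T}2\ell\lambda^{-k}\le\frac{2\ell T}{1-\lambda}$$
partitions. So phase $T$ costs expected time $O(K\ell T)$ for each point that *enters* it, meaning each point in $A$ at its start.

**Step 4: points leave on time.** Fix $x$, and let $k$ satisfy $C_x(k)=W_x$. Let $T_x$ be the least power of two that is at least $4W_x$, so $T_x<8W_x$.

Every phase $T\ge T_x$ includes the trial $(T,k)$, because $\lambda^{-k}\le W_x\le T$. Condition on any history in which $x$ is still in $A$ when this trial starts. Since $A\subseteq S$, the expected total payment of $x$ in the trial is
$$\ell\lceil\lambda^{-k}\rceil\sum_{y\in A}\operatorname{sim}(x,y)^k\ \le\ 2\ell W_x\ \le\ \tfrac14\cdot2\ell T .$$
By Markov's inequality, $x$ survives the trial with probability at most $1/4$. Therefore $x$ enters phase $2^jT_x$ with probability at most $4^{-j}$, and
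$$
\mathbb E\Bigl[\sum_{T:\ x\text{ enters phase }T}T\Bigr]
\le\bigl(1+2+\dots+T_x/2\bigr)+\sum_{j\ge0}4^{-j}2^jT_x
<3T_x<24W_x .
$$

Summing over $x$ and applying Step 3, the expected running time is $O(K\ell W)$. Since $K=O(\log n)$ and $\ell=O\bigl(\log\frac{2\log n}{\delta}\bigr)$, this proves Theorem B, and with it Theorem A. ∎

## 5. A supplement: sets of equal size

This section is not needed for Theorem A. CPSJoin also runs directly on sets of a common size $t$ under the Braun-Blanquet similarity $|x\cap y|/t$, without assuming a hash family for that measure. The budget argument covers this case too, if the buckets come from the Chosen Path trees of [4]. We display the factor $t$, the cost of reading one set.

**Proposition C.** Let $S$ consist of $n$ sorted sets of size $t$, and let $\operatorname{sim}(x,y)=|x\cap y|/t$. For constants $\lambda,\varphi\in(0,1)$ with $\lambda t\ge1$, the $(\lambda,\varphi)$-similarity join can be solved in expected time $\tilde O(tW)$ and working space $O(n\log n)$.

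*Proof.* Define a random tree of depth $k$ whose root holds $A$. A node holding $B$ at depth less than $k$ selects each token occurring in $B$ independently with probability $1/(\lambda t)$. For each selected token $a$, it has a child holding $\{x\in B:a\in x\}$. The buckets are the nodes at depth $k$. By induction, for $x,y\in A$ (possibly equal), the expected number of depth-$j$ nodes containing both is $(\operatorname{sim}(x,y)/\lambda)^j$.

Run the algorithm with $\delta=1-\varphi$ and two changes. Each trial uses $\ell K$ independent trees in place of its partitions, and the initial balance is $2\ell KT$. Step 1 still holds, since both the payment and the balance are multiplied by $K$.

For Step 2, let $p_j$ be the probability that a fixed similar pair lying in a node also shares a descendant $j$ levels below it. Then $p_0=1$ and
$$p_{j+1}=1-\Bigl(1-\frac{p_j}{\lambda t}\Bigr)^{|x\cap y|}\ge1-e^{-p_j}\ge\frac{p_j}{1+p_j}.$$
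Hence $p_k\ge1/(k+1)\ge1/K$, and a trial is bad with probability at most $(1-1/K)^{\ell K}\le e^{-\ell}$, as before.

For Step 3, traverse each tree depth first, and enumerate the tokens of a node by merging its sorted sets with a heap. This takes $O(t\log n)$ time per member of the node and $O(n)$ words per level. In one trial, a point lies in at most $\ell K\sum_{j\le k}\lambda^{-j}=O(\ell KT)$ nodes in expectation. It also makes at most $2\ell KT$ comparisons, each of cost $O(t)$. So phase $T$ costs expected time $\tilde O(tT)$ for each point that enters it.

For Step 4, the expected payment of $x$ at its optimal level is at most $\ell KW_x$. This is less than a quarter of the balance when $T\ge T_x$. The same summation gives total expected time $\tilde O(tW)$. ∎
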